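\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[top=1in,bottom=1in,left=1.2in,right=1.2in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\A{\mathbb{A}}
\def\B{\mathcal{B}}
\def\E{\mathcal{E}}
\def\cL{\mathcal{L}}
\def\cO{\mathcal{O}}
\def\g{\mathfrak{g}}
\def\Fl{\mathcal{F}\ell}
\def\Berk{\mathrm{Berk}}
\def\BdR{B_{\mathrm{dR}}}
\def\Ainf{A_{\mathrm{inf}}}
\def\Gal{\mathrm{Gal}}
\def\lra{\longrightarrow}
\def\ov{\overline}
\def\wt{\widetilde}

\begin{document}

\title[Buildings in $p$-adic period domains]{A direct proof that Bruhat-Tits buildings lie in $p$-adic period domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

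\renewcommand\thefootnote{}
\footnotetext{2020 Mathematics Subject Classification. Primary: 11E95; Secondary: 14G22.}
\renewcommand{\thefootnote}{\arabic{footnote}}

\begin{abstract}
Let $\mu$ be a minuscule cocharacter of a connected reductive $p$-adic group $G$. Shen and Zhao proved that the R\'emy-Thuillier-Werner map sends the Bruhat-Tits building of $G$ into the basic Newton stratum of the flag variety of $\mu$. Their proof rests on the dimension formula for Newton strata. We prove the same theorem directly from the definition of the strata, using the uniqueness of the Harder-Narasimhan filtration, the Ax-Sen-Tate theorem and a computation with Laurent series. No diamonds, moduli of shtukas or dimension theory enter the argument.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a prime $p$, a finite extension $F|\Q_p$ and a connected reductive $F$-group $G$. A conjugacy class $\{\mu\}$ of minuscule cocharacters of $G_{\ov F}$ defines a flag variety $\Fl(G,\mu)$ over its reflex field $E$. The associated Berkovich space carries two structures of different origin. The first is a continuous map
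\[\theta:\B(G,F)\lra \Fl(G,\mu)^\Berk\]
from the reduced Bruhat-Tits building, due to Berkovich \cite{Ber90} for split groups and to R\'emy-Thuillier-Werner \cite{RTW} in general. The second is the Newton stratification of Caraiani-Scholze \cite{CS},
\[\Fl(G,\mu)^\Berk=\coprod_{b\in B(G,\mu^{-1})}\Fl(G,\mu)^b,\]
which comes from $G$-bundles on the Fargues-Fontaine curve. The stratum of the unique basic element $b_0\in B(G,\mu^{-1})$ is the Hodge-Tate period domain.

Membership in this domain is hard to test. It is contained in the semistable locus, which is defined by linear algebra, but the two agree only in the fully Hodge-Newton decomposable case \cite{CFS,Shen}. Outside that case, period domains are not even cocompact, by recent work of Mieda \cite{Mieda} and Shram \cite{Shram}. Nevertheless, Shen and Zhao showed that the period domain always contains the image of the building \cite[Theorems 1.1 and 3.5]{SZ}. Our purpose is to give a simpler proof of their result, in the same generality.

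\begin{thm}[Theorem \ref{thm main}]\label{thm intro}
For all $G$ and $\{\mu\}$ as above, $\theta(\B(G,F))\subset \Fl(G,\mu)^{b_0}$.
\end{thm}

The proof in \cite{SZ} passes to adic spaces and shows that, after a base change, the closure of $\theta(x)$ has the dimension of the whole flag variety. It then invokes the formula
\[\dim \Fl(G,\mu)^{\mathrm{ad},b}=\langle \mu-\nu(b),2\rho\rangle\]
of \cite[Proposition 4.2.23]{CS}, \cite[Proposition 5.3]{CFS} and \cite[Proposition 3.1]{Shen}. The difficulty lies in this formula. To prove it, one presents a stratum as the quotient of a moduli space of shtukas at infinite level by a group diamond built from Banach-Colmez spaces, and compares dimensions along the resulting torsor. A second route, indicated in \cite[Remark 3.6]{SZ}, is conditional on a conjecture of Hartl.

The proof below uses no information about the geometry of the strata. It concerns one vector bundle on one Fargues-Fontaine curve, and goes as follows. A non basic point $y$ has a canonical destabilizing vector. This vector has coordinates in $\BdR^+$ and is fixed by the field automorphisms which fix $y$ (Proposition \ref{prop vector}). We represent $\theta(x)$ by a point $y$ over a field of Laurent series, with a large field of constants $k$. Over such a field, an invariant element of $\BdR^+$ has constant residue (Lemma \ref{lem constants}). So a constant vector destabilizes the generic flag, hence every flag, and this is absurd. Apart from the constructions of $\theta$ and of the strata, the inputs are the Harder-Narasimhan filtration on the curve and the Ax-Sen-Tate theorem.

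In \cite{SZ}, the comparison of boundaries (Theorem 1.2 there) is deduced from Theorem \ref{thm intro} by functoriality, so that deduction no longer needs the dimension formula either. The retraction for $\mathrm{GL}_n$ constructed there is a separate result, which we do not treat.

The ingredients have well known ancestors. The reduction to Gauss points is the same as in \cite{SZ}, where their Zariski genericity is used to prove semistability \cite[Theorem 3.4]{SZ}. Galois invariance of the slope filtration is the mechanism in the proofs of ``weakly admissible implies admissible'' by Berger \cite{Berger}, Kisin \cite{Kisin} and Fargues-Fontaine \cite[Chapter 10]{FF}. Testing semistability on the adjoint bundle goes back to Atiyah-Bott \cite{AB}. Lemma \ref{lem constants} is an easy variant of the Kummer computation behind the Faltings extension; compare \cite{Hyodo} and \cite[Section 6]{Sch13}. The passage to Laurent series is a use of Dwork's generic disc. Our contribution is to combine these so as to replace the dimension formula.

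Section \ref{sec review} recalls the two constructions in the statement of the theorem. Section \ref{sec invariants} proves Proposition \ref{prop vector} and Lemma \ref{lem constants}, and Section \ref{sec proof} deduces the theorem.

\medskip
\noindent\textbf{Notations}:
\begin{itemize}
\item $\ov F$ is an algebraic closure of $F$, and $\g=\mathrm{Lie}\,G$. All absolute values are real valued.
\item $P_\mu=\{g\mid \lim_{t\to0}\mu(t)g\mu(t)^{-1}\text{ exists}\}$, so that $\Fl(G,\mu)_{\ov F}=G_{\ov F}/P_\mu$. The unipotent radical of $P_{\mu^{-1}}$ is $N$. The product $NP_\mu$ is open and dense in $G_{\ov F}$.
\item For a representation $W$ of $G$ over $F$, $W_i\subset W\otimes_F\ov F$ is the subspace of $\mu$-weight $i$. The subspace $W_{>0}=\bigoplus_{i>0}W_i$ is stable under $P_\mu$. We use the same symbol for its scalar extensions.
\end{itemize}

\section{Buildings and Newton strata in $p$-adic flag varieties}\label{sec review}

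This section states what we need from the constructions of $\theta$ and of the Newton stratification.

\subsection{The Berkovich map}
Let $x\in\B(G,F)$. Choose a finite extension $L|E$ in $\ov F$ which splits $G$, and a split maximal torus of $G_L$ whose apartment contains the image of $x$ in $\B(G,L)$. Choose the representative $\mu$ with values in this torus. Root coordinates give an isomorphism of $L$-varieties $u:\A^n_L\to N$.

\begin{prop}[{\cite[Propositions 2.16, 2.17 and \S2.4.4]{RTW}}]\label{prop Gauss}
There is $r\in\R_{>0}^n$ such that $\theta(x)$ is the image of the Gauss norm
\begin{equation}\label{eq Gauss}
\Big|\sum_{d} c_dz^d\Big|=\max_d|c_d|r^d\qquad\text{on }L[z_1,\dots,z_n]
\end{equation}
under the maps $\A_L^{n,\Berk}\to\Fl(G,\mu)_L^\Berk\to\Fl(G,\mu)^\Berk$, the first of which is $z\mapsto u(z)P_\mu$.
\end{prop}

\subsection{The Newton stratification}
Let $C\supset\ov F$ be a complete algebraically closed non-archimedean field, with tilt $C^\flat$. Fontaine's ring $\BdR^+=\BdR^+(C)$ is a complete discrete valuation ring with residue field $C$ and fraction field $\BdR$, see \cite[\S1]{Fon}. We write $\beta\mapsto\ov\beta$ for the residue map. The inclusion $\ov F\subset C$ lifts uniquely to a $\Q_p$-embedding $\ov F\subset\BdR^+$. The subring $\Ainf=W(\cO_{C^\flat})\subset\BdR^+$ of Witt vectors is $(p,[p^\flat])$-adically complete. On it the residue map is continuous, and sends $[m]$ to $m^\sharp$. If $\varepsilon=(1,\zeta_p,\zeta_{p^2},\dots)\in C^\flat$ is a compatible system of primitive roots of unity, then
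\[\xi=[\varepsilon]-1\]
is a uniformizer of $\BdR^+$.

Let $X$ be the schematic Fargues-Fontaine curve of $C^\flat$ and $F$. It is a Dedekind scheme whose closed points all have degree $1$. Principal divisors have degree $0$, and every vector bundle has a unique Harder-Narasimhan filtration \cite[Theorem 6.5.2 and \S5.5]{FF}. There is a closed point $\infty$ with completed local ring $\BdR^+$. By functoriality, isometric $F$-automorphisms of $C$ act compatibly on $\Ainf$, $\BdR^+$ and $(X,\infty)$, and the action on $\Ainf$ is continuous.

Let $y=gP_\mu\in\Fl(G,\mu)(C)$, and lift $g\in G(C)$ to $\wt g\in G(\BdR^+)$. For a representation $V$ of $G$ over $F$, consider the lattice
\begin{equation}\label{eq lattice}
\Xi_y(V)=\wt g\,\mu(\xi)^{-1}(V\otimes_F\BdR^+)=\wt g\Big(\bigoplus_i V_i\otimes_{\ov F}\xi^{-i}\BdR^+\Big)\subset V\otimes_F\BdR .
\end{equation}
Since $\mu$ is minuscule, it depends only on $y$, and not on $g$, $\wt g$ or the uniformizer \cite[Theorem 3.4.5]{CS}. Let $\E_y(V)$ be the vector bundle which equals $V\otimes_F\cO_X$ away from $\infty$ and has completion $\Xi_y(V)$ at $\infty$. The tensor functor $\E_y$ is a $G$-bundle, so it is isomorphic to $\E_b$ for a unique $b=b(y)\in B(G)$ \cite{Far}. This element lies in $B(G,\mu^{-1})$ and depends only on the image of $y$ in $\Fl(G,\mu)^\Berk$. The Newton strata are by definition the fibers of $y\mapsto b(y)$, see \cite[\S3.5]{CS}.

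The Harder-Narasimhan slopes of $\E_b(V)$ are the negatives of the weights of the Newton cocharacter $\nu(b)$ on $V$. For $V=\g$ these weights add up to $0$, and they all vanish exactly when $\nu(b)$ is central, that is, when $b$ is basic. Therefore
\begin{equation}\label{eq slope}
b(y)\neq b_0\quad\Longrightarrow\quad \E_y(\g)\text{ has a positive slope.}
\end{equation}

\section{Galois invariants in $\BdR^+$}\label{sec invariants}

In this section we attach an invariant vector to each non basic point. We then exhibit fields over which invariants are scarce.

\subsection{The invariant vector of a non basic point}

\begin{prop}\label{prop vector}
Let $y=gP_\mu\in\Fl(G,\mu)(C)$ satisfy $b(y)\neq b_0$. Let $\Gamma$ be a group of isometric $\ov F$-automorphisms of $C$ fixing $y$. Then there are an exterior power $W=\bigwedge^s\g$ and a vector $v\in W\otimes_F(\BdR^+)^\Gamma$ such that
\[\ov v\neq0\qquad\text{and}\qquad g^{-1}\ov v\in W_{>0}.\]
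\end{prop}

\begin{proof}
Let $s$ be the rank of the first step of the Harder-Narasimhan filtration of $\E_y(\g)$. Its determinant is a line subbundle $\cL\subset\E_y(W)$, where $W=\bigwedge^s\g$, and $\deg\cL>0$ by \eqref{eq slope}. Since $\Gamma$ fixes $y$, it preserves $\Xi_y(\g)$, and so acts semilinearly on $\E_y(\g)$. It preserves degrees, so $\cL$ is $\Gamma$-stable by uniqueness of the filtration.

Let $\cL_0\subset W\otimes_F\cO_X$ be the saturated line subbundle which agrees with $\cL$ away from $\infty$. Its completion at $\infty$ is a $\Gamma$-stable direct summand $\BdR^+v$ of $W\otimes_F\BdR^+$. Scale $v$ so that one of its coordinates in an $F$-basis of $W$ is $1$. Then $\ov v\ne0$ and $\Gamma$ fixes $v$.

The same coordinate defines a nonzero map $\cL_0\to\cO_X$, so $\deg\cL_0\le0$. Hence $\cL=\cL_0(e\infty)$ with $e=\deg\cL-\deg\cL_0\geq1$. Thus $\xi^{-1}v\in\Xi_y(W)$, which by \eqref{eq lattice} means
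\[\wt g^{-1}v\in\bigoplus_iW_i\otimes_{\ov F}\xi^{1-i}\BdR^+.\]
So the components of $\wt g^{-1}v$ of weight $i\le0$ vanish modulo $\xi$.
\end{proof}

\subsection{Invariants over a field of Laurent series}\label{subsec Laurent}
Let $k\supset\ov F$ be a complete algebraically closed non-archimedean field. Suppose that $\rho_1,\dots,\rho_n\in\R_{>0}$ are linearly independent in the $\Q$-vector space $\R_{>0}/|k^\times|$. Consider the Banach $k$-algebra
\[K=\Big\{\sum_{a\in\Z[1/p]^n}c_aT^a\ \Big|\ c_a\in k,\ |c_a|\rho^a\to0\Big\},\qquad \Big|\sum_a c_aT^a\Big|=\max_a|c_a|\rho^a,\]
where the limit is taken along complements of finite sets. By independence, a nonzero series has a unique largest term, so it has the form $cT^a(1+h)$ with $|h|<1$. Hence $K$ is a complete valued field. Let $C$ be its completed algebraic closure, and let $\Gamma$ be the group of isometric $k$-automorphisms of $C$ fixing $T_1,\dots,T_n$.

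The group $\Gamma$ contains $H=\Gal(\ov K|K)$. The Ax-Sen-Tate theorem \cite{Ax}, which holds for every complete non-archimedean field of characteristic $0$, says that $C^H=K$. For $1\le j\le n$, the isometric $k$-automorphism $T^a\mapsto(\varepsilon^{a_j})^\sharp\, T^a$ of $K$ extends to an element $\gamma_j\in\Gamma$. Note that the root of unity $(\varepsilon^{a_j})^\sharp$ equals $1$ if and only if $a_j\in\Z$.

\begin{lem}\label{lem constants}
If $\beta\in\BdR^+(C)$ is fixed by $\Gamma$, then $\ov\beta\in k$.
\end{lem}

\begin{proof}
Multiplying by a power of $p$, we may assume $|\ov\beta|\le1$. As $\ov\beta$ is fixed by $H$ and by all $\gamma_j$, it lies in $K$ and has only integral exponents:
\[\ov\beta=\sum_{a\in\Z^n}c_aT^a.\]
We lift this series term by term. Put $T_j^\flat=(T_j,T_j^{1/p},\dots)$, choose $c_a^\flat\in k^\flat$ with $(c_a^\flat)^\sharp=c_a$, and set $m_a=c_a^\flat(T^\flat)^a\in\cO_{C^\flat}$. Then $m_a\to0$, so $\sum_a[m_a]$ converges in $\Ainf$, and its residue is $\ov\beta$. Hence
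\[\beta=\sum_{a\in\Z^n}[m_a]+\xi w\qquad\text{with }w\in\BdR^+.\]
The group $H$ fixes $\beta$, $\xi$ and each $m_a$. So it fixes $w$, and $\ov w\in K$. The element $\gamma_j$ fixes $\beta$ and $\xi$, and multiplies $[m_a]$ by $[\varepsilon]^{a_j}$. Therefore
\[w-\gamma_jw=\sum_{a\in\Z^n}\frac{[\varepsilon]^{a_j}-1}{[\varepsilon]-1}\,[m_a].\]
The fraction lies in $\Z\big[[\varepsilon]^{\pm1}\big]\subset\Ainf$ and has residue $a_j$. Taking residues gives
\[\ov w-\gamma_j\ov w=\sum_{a\in\Z^n}a_jc_aT^a\qquad\text{in }K.\]
On the left, the coefficient of $T^a$ is a multiple of $1-(\varepsilon^{a_j})^\sharp$, so it vanishes for $a\in\Z^n$. Thus $a_jc_a=0$ for all $a$ and $j$, and $\ov\beta=c_0$.
\end{proof}

\section{Bruhat-Tits buildings inside $p$-adic period domains}\label{sec proof}

It remains to represent a point of the building over a field of Laurent series, and to combine the two results above.

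\begin{thm}\label{thm main}
For every $x\in\B(G,F)$, the point $\theta(x)$ lies in $\Fl(G,\mu)^{b_0}$.
\end{thm}

\begin{proof}
Take $L$, $\mu$, $u$ and $r$ as in Proposition \ref{prop Gauss}. Complete $L(z_1,\dots,z_n)$ for the norm \eqref{eq Gauss}, and let $k\supset\ov F$ be the completed algebraic closure of the result. The group $|k^\times|$ is countable, being the divisible hull of the group generated by $|L^\times|$ and the $r_j$. So we can choose $\rho_j\in(0,r_j)$ which are linearly independent in $\R_{>0}/|k^\times|$. Form $C$ and $\Gamma$ as in \S\ref{subsec Laurent}, and put
\[g=u(z_1+T_1,\dots,z_n+T_n)\in N(C),\qquad y=gP_\mu.\]
The point $y$ is fixed by $\Gamma$. It also lies over $\theta(x)$. Indeed, $|T_j|<|z_j|=r_j$ gives $|(z+T)^d-z^d|<r^d$ for every multi-index $d$. By \eqref{eq Gauss}, every nonzero polynomial $f$ over $L$ then satisfies $|f(z+T)-f(z)|<|f(z)|$, so that $|f(z+T)|=|f(z)|$.

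Suppose that $b(y)\ne b_0$, and take $W$ and $v$ from Proposition \ref{prop vector}. Lemma \ref{lem constants}, applied to the coordinates of $v$, shows that $\ov v\in W\otimes_Fk$. Therefore
\[Z=\{h\in G_k\mid h^{-1}\ov v\in W_{>0}\}\]
is a closed subvariety defined over $k$, and $g\in Z(C)$. The $z_j+T_j$ are algebraically independent over $k$, so $g$ is a generic point of $N_k$, and $Z\supset N_k$. Moreover $Z$ is stable under right multiplication by $P_\mu$. Since $NP_\mu$ is dense, $Z=G_k$.

Thus the orbit $G(k)\ov v$ spans a nonzero subrepresentation $U\subset W\otimes_Fk$ contained in $W_{>0}$. In particular $\mu$ has positive weight on $\det U$. But the center of $G$ acts trivially on $W=\bigwedge^s\g$, so $\det U$ is a character of the adjoint group of $G_k$, and is trivial. This contradiction proves that $b(y)=b_0$.
\end{proof}

\begin{rem}
The estimate in the first paragraph of the proof shows that the whole open polydisc of center $z$ and polyradius $r$ over $k$ maps to the single point $\theta(x)$. This links the theorem to the density of the basic stratum, which is part of Viehmann's closure relations \cite{Vie}. Neither the density nor the openness of that stratum is used above.
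\end{rem}

\end{document}
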